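\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Dt}{\partial_t}
\newcommand{\eb}{\varepsilon}
\newcommand{\X}{\mathcal X}
\newcommand{\Om}{\overline\Omega}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title[Quasi-linear strongly damped wave equation]{Global classical solutions and smooth attractors for the quasi-linear strongly damped wave equation in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the global existence and dissipativity of classical solutions of
$$
\Dt^2u-\gamma\Dt\Delta u-\Delta u+f(u)=\nabla\cdot\phi'(\nabla u)+g
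$$
in bounded 3D domains, for initial data of any size. The result holds for a class of isotropic energies which contains $\phi(\eta)=|\eta|^{p+1}$ for all $1\le p\le5$, the energy-critical exponent included, and the growth of $f$ is not restricted. If the data are smooth, so are the solutions and, for $p<5$, the global attractor of the energy solutions. For these energies, this solves a problem posed by Kalantarov and Zelik. The key step is a coercivity estimate for the product of the Laplacian and the quasi-linear term with a weight more singular than the fundamental solution. Global regularity is also obtained for systems and for non-convex energies such as the double well.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the regularity of solutions of the problem
\begin{equation}\label{main}
\begin{cases}
\Dt^2u-\gamma\Dt\Delta u-\Delta u+f(u)=\nabla\cdot\phi'(\nabla u)+g,\\
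u|_{\partial\Omega}=0,\qquad \xi_u(0):=(u(0),\Dt u(0))=\xi_0=(u_0,u_1),
\end{cases}
\end{equation}
where $\Omega\subset\R^3$ is a bounded domain with $C^\infty$ boundary and $\gamma>0$. We fix $\alpha\in(0,1)$ and assume that $\phi\in C^{2,\alpha}_{loc}(\R^3)$ depends only on $|\eta|$. The elastic stress then has the form $\sigma(\eta):=\eta+\phi'(\eta)=a(|\eta|)\eta$. We require that, for all $\rho>0$,
\begin{equation}\label{growth}
0<a_0\le a(\rho)\le a_1(1+\rho^4)
\end{equation}
and that the local growth exponent $P$ of the stress satisfies
\begin{equation}\label{index}
3-2\sqrt2<p_-\le P(\rho):=1+\frac{\rho a'(\rho)}{a(\rho)}\le p_+<3+2\sqrt2 .
\end{equation}
The remaining data are subject to
\begin{equation}\label{fg}
f\in C^1(\R),\qquad f'(u)\ge-K,\qquad f(u)u\ge-K,\qquad g\in C^\alpha(\Om).
\end{equation}
Since $3+2\sqrt2>5$, the standard examples
\begin{equation}\label{ex}
\phi(\eta)=|\eta|^{p+1},\qquad \phi(\eta)=(1+|\eta|^2)^{(p+1)/2},\qquad 1\le p\le 5,
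\end{equation}
for which $1\le P\le p$, are covered with a suitable $\alpha$. So is $\phi(\eta)=\sqrt{1+|\eta|^2}$, for which $3/4\le P\le1$. The exponent $p=5$ is energy-critical: the scaling $u\mapsto\lambda^{(3-p)/(p-1)}u(\lambda^2t,\lambda x)$ of the leading terms multiplies the energy by $\lambda^{(5-p)/(p-1)}$.

Equation \eqref{main} is the scalar Kelvin--Voigt model of a viscoelastic solid with a non-linear elastic response. The viscosity smooths the velocity $\Dt u$ but not the strain $\nabla u$. The basic question is whether it nevertheless prevents the strain from becoming singular.

In one space dimension the answer is positive, as has been known since the work of Greenberg, MacCamy and Mizel \cite{GMM}; see also \cite{An,Pego}. In two dimensions, global regular solutions were constructed by Pecher \cite{Pe} and, for isotropic energies of polynomial growth, by Engler \cite{En3}. Planar systems were treated more recently in \cite{BKS,KLST}. In the plane, the natural $H^2$-estimate for $u$ misses a bound for $\nabla u$ only by a logarithm.

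In three dimensions the same estimate gives only $\nabla u\in L^6$. Weak solutions exist under very general assumptions \cite{FD,KLST}. Global regular solutions have been obtained for small data \cite{KS}, for radial data \cite{En1}, and for globally bounded $\phi''$, in the last case with bounds that grow in time (see \cite{Ry} and the discussion in \cite{KZ}).

Our starting point is the work of Kalantarov and Zelik \cite{KZ}. They do not assume isotropy, and they require that $\phi,f\in C^2$ and
\begin{equation}\label{KZ}
\begin{gathered}
c|\eta|^{p-1}\le\phi''(\eta)\le C(1+|\eta|^{p-1}),\qquad 1\le p<5,\\
c|u|^q-C\le f'(u)\le C(1+|u|^q),\qquad q>0 .
\end{gathered}
\end{equation}
They prove that \eqref{main} is well posed in $\mathcal E:=[W^{1,p+1}_0\cap L^{q+2}]\times L^2$ and has a finite-dimensional global attractor $\mathcal A$ which is bounded in $H^2\times H^1_0$. They also construct unique strong solutions for $p=5$. They leave open the global existence and dissipativity of classical and more regular solutions. Dissipativity is open there even for bounded $\phi''$, and the missing ingredient is identified as a H\"older bound for $\nabla u$ \cite[Remark 5.7]{KZ}. We know of no later work which provides such a bound.

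Here we prove this bound, and solve the problem, under assumptions \eqref{growth}--\eqref{fg}. In particular, the model non-linearities of \cite{KZ} are covered in the whole range of exponents considered there. We do not treat every anisotropic $\phi$ allowed by \eqref{KZ}.

We now describe the contents section by section.

Section \ref{s2} contains the main new estimate. For $V:=\sqrt{a(|\nabla u|)}\,\nabla u$ we show that
$$
\int_\Omega w\,\Delta u\,\dv\sigma(\nabla u)\,dx\ge c\int_\Omega w|\nabla V|^2dx-C\int_\Omega w|V|^2dx,
$$
where $w$ behaves like $|x-y|^{-s}$, the point $y\in\Om$ is arbitrary, and $s>1$. Power weights have been used since Cordes \cite{Co} and Koshelev \cite{Ko} to prove H\"older continuity when the eigenvalues of the coefficients lie in a sufficiently narrow range. In our problem these eigenvalues are unbounded. We get around this by a pointwise identity which reduces the estimate to a {\it linear} div--curl inequality for $V$. Related pointwise inequalities underlie the second order elliptic theory in \cite{CM,BCDM,HS}.

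Section \ref{s3} deals with local solvability and energy estimates in the phase space
$$
\X:=\{(u_0,u_1)\in C^{2,\alpha}(\Om)\times C^1(\Om):\ u_0|_{\partial\Omega}=u_1|_{\partial\Omega}=0\}.
$$
We call $u$ a {\it classical solution} on $[0,T]$ if $u$ and $\Dt u$ are continuous on $[0,T]\times\Om$, $\xi_u(t)$ is bounded in $\X$, $\Dt^2u$ and $D^2\Dt u$ are continuous on $(0,T]\times\Om$, and \eqref{main} holds pointwise.

In Section \ref{s4} we derive a Morrey estimate for $\Delta u$ and prove the main theorem.

\begin{theorem}\label{T1}
Let \eqref{growth}--\eqref{fg} hold. Then, for every $\xi_0\in\X$, problem \eqref{main} has a unique classical solution defined for all $t\ge0$, and
\begin{equation}\label{dis}
\|u(t)\|_{C^{2,\alpha}(\Om)}+\|\Dt u(t)\|_{C^1(\Om)}\le Q(\|\xi_0\|_\X)e^{-t}+R_0,
\end{equation}
where the monotone function $Q$ and the constant $R_0$ do not depend on $\xi_0$ or $t$.
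\end{theorem}

Higher regularity is the subject of Section \ref{s5}. Smooth initial data are called {\it compatible} if all the functions $\Dt^ju(0)$, $j\ge0$, computed formally from the equation, vanish on $\partial\Omega$.

\begin{theorem}\label{T2}
Let \eqref{growth}--\eqref{fg} hold, let $\phi,f,g,u_0,u_1$ be of class $C^\infty$, and let the initial data be compatible. Then $u\in C^\infty([0,\infty)\times\Om)$, and
$$
\limsup_{t\to\infty}\|\Dt^ju(t)\|_{C^k(\Om)}\le R_{j,k},\qquad j,k\ge0,
$$
with constants independent of the initial data.
\end{theorem}

\begin{theorem}\label{T3}
Let \eqref{growth}--\eqref{fg} and \eqref{KZ} hold. Then the global attractor $\mathcal A$ of the energy solutions is bounded in $[C^{2,\alpha}(\Om)]^2$ and consists of classical solutions. If $\phi,f,g$ are of class $C^\infty$, then $\mathcal A$ is bounded in $[C^k(\Om)]^2$ for every $k$.
\end{theorem}

Finally, Section \ref{s6} extends Theorem \ref{T1} to vector-valued $u$ and to weakly anisotropic energies. It also gives global classical solutions for non-convex energies, including the double well $(|\nabla u|^2-1)^2$.

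Throughout, $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and the inner product of $L^2(\Omega)$. We write $|\cdot|_k$ and $|\cdot|_{k+\nu}$ for the norms of $C^k(\Om)$ and $C^{k,\nu}(\Om)$, and $\Delta^{-1}$ for the inverse of the Dirichlet Laplacian.

\section{The quasi-linear term: weighted coercivity}\label{s2}

Let $W(\eta):=\frac12|\eta|^2+\phi(\eta)-\phi(0)$, so that $\sigma=W'$. For a given function $u$ we use the abbreviations
$$
a=a(|\nabla u|),\qquad \sigma=\sigma(\nabla u),\qquad A=W''(\nabla u),\qquad V=\sqrt a\,\nabla u .
$$
Thus $\dv\sigma=A:D^2u$. The eigenvalues of $W''$ are $a$, $a$ and $Pa$, and $P(0+)=1$ because $W''$ is continuous. The map $\eta\mapsto\sqrt{a(|\eta|)}\,\eta$ is of class $C^1$, and its Jacobian matrix is symmetric with eigenvalues $\sqrt a$, $\sqrt a$ and $\frac{1+P}2\sqrt a$. Hence
\begin{equation}\label{el1}
caI\le A\le CaI,\qquad a|D^2u|^2\le C|\nabla V|^2,\qquad |\dv\sigma|\le C\sqrt a\,|\nabla V|.
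\end{equation}
Moreover, $(a\rho^2)'=(1+P)a\rho$, and \eqref{growth} gives $a^3\le a_1(a^2+|V|^4)$. Therefore
\begin{equation}\label{el2}
c|V|^2\le W(\nabla u)\le|V|^2=\sigma\cdot\nabla u,\qquad a\le C(1+|V|^{4/3}).
\end{equation}

Assumption \eqref{index} says precisely that
$$
\theta:=\sup_{\rho>0}\frac{|P(\rho)-1|}{P(\rho)+1}<\frac1{\sqrt2}.
$$
So we can fix, for the rest of the paper, a number $s$ such that
\begin{equation}\label{s}
1<s\le\frac43,\qquad \frac s2+\theta^2<1 .
\end{equation}
For the examples \eqref{ex} we have $\theta\le2/3$, and any $s\in(1,10/9)$ will do.

\begin{theorem}\label{Tcoer}
For all $y\in\Om$ and $\delta\in(0,1]$ there is a weight $w=w_{y,\delta}$ with
\begin{equation}\label{w}
C^{-1}(\delta+|x-y|)^{-s}\le w(x)\le C(\delta+|x-y|)^{-s},\qquad x\in\Omega,
\end{equation}
such that every $u\in C^2(\Om)$ vanishing on $\partial\Omega$ satisfies
\begin{equation}\label{coer}
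\int_\Omega w\,\Delta u\,\dv\sigma\,dx\ge \kappa\int_\Omega w|\nabla V|^2dx-C\int_\Omega w|V|^2dx .
\end{equation}
Here $\kappa:=\frac12(1-\frac s2-\theta^2)>0$, and $C$ is independent of $y$, $\delta$ and $u$. Inequality \eqref{coer} also holds with $w\equiv1$.
\end{theorem}

The proof rests on two lemmas. For a vector field $Z$ we write
$$
\mathcal D(Z):=(\dv Z)^2+|\curl Z|^2 .
$$

\begin{lemma}\label{Lpt}
If $u\in C^2$, then $\Delta u\,\dv\sigma\ge\mathcal D(V)-\theta^2|\nabla V|^2$ at every point.
\end{lemma}

\begin{proof}
At a point where $\nabla u=0$ we have $\nabla V=\sqrt{a(0)}D^2u$, so $\Delta u\,\dv\sigma=a(0)(\Delta u)^2=\mathcal D(V)$. Let now $\rho:=|\nabla u|>0$ and $b:=\sqrt a$. Then
$$
\dv V=b\Delta u+\nabla b\cdot\nabla u,\qquad \curl V=\nabla b\times\nabla u,\qquad
\dv\sigma=b^2\Delta u+2b\nabla b\cdot\nabla u .
$$
Consequently,
\begin{equation}\label{id}
\Delta u\,\dv\sigma=(\dv V)^2-(\nabla b\cdot\nabla u)^2=\mathcal D(V)-|\nabla b|^2|\nabla u|^2 .
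\end{equation}
Since $\rho\nabla b=\frac{P-1}2b\nabla\rho$ and $\nabla|V|=\frac{P+1}2b\nabla\rho$, we have $\rho|\nabla b|\le\theta\big|\nabla|V|\big|\le\theta|\nabla V|$.
\end{proof}

\begin{lemma}\label{Ldc}
Let $\omega(r):=(\delta+r)^{-s}$. For every $Z\in H^1(\R^3;\R^3)$ and $y\in\R^3$,
\begin{equation}\label{dc}
\int\omega(|x-y|)\Big(\mathcal D(Z)-\big(1-\tfrac s2\big)|\nabla Z|^2\Big)dx\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $y=0$ and $Z\in C_0^\infty$. The expression
$$
|\nabla Z|^2-\mathcal D(Z)=\sum_{i,j}(\partial_iZ_j\,\partial_jZ_i-\partial_iZ_i\,\partial_jZ_j)
$$
is a combination of $2\times2$ minors of $\nabla Z$. Its integral over the ball $B_r$ therefore depends only on the boundary values of $Z$, and we may replace $Z$ by the componentwise harmonic extension $\tilde Z$ of these values. Expand $Z(r\,\cdot)=\sum_{l\ge0}Y_l$ in spherical harmonics. Since $\mathcal D(\tilde Z)\ge0$ and $l\le l(l+1)/2$,
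\begin{multline*}
\int_{B_r}\big(|\nabla Z|^2-\mathcal D(Z)\big)dx\le\int_{B_r}|\nabla\tilde Z|^2dx=r\sum_ll\,\|Y_l\|^2_{L^2(S^2)}\\
\le\frac r2\sum_ll(l+1)\|Y_l\|^2_{L^2(S^2)}\le\frac r2\int_{\partial B_r}|\nabla Z|^2dS .
\end{multline*}
We multiply by $-\omega'(r)>0$ and integrate over $r>0$. As $-r\omega'\le s\omega$, this gives
$$
\int\omega\,\big(|\nabla Z|^2-\mathcal D(Z)\big)dx\le\frac s2\int\omega\,|\nabla Z|^2dx,
$$
which is \eqref{dc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tcoer}]
Consider first a field $Z\in H^1(\R^3_+;\R^3)$ with $Z_1=Z_2=0$ on $\{x_3=0\}$. Extend $Z_1,Z_2$ as odd functions and $Z_3$ as an even function of $x_3$. Then $\mathcal D(Z)$ and $|\nabla Z|^2$ are even. So \eqref{dc} holds on $\R^3_+$ with the weight
$$
\omega_y^+(x):=\omega(|x-y|)+\omega(|x-y^*|),
$$
where $y^*$ is the mirror image of $y$. For $x,y\in\overline{\R^3_+}$ this weight lies between $\omega(|x-y|)$ and $2\omega(|x-y|)$. Both on $\R^3$ and on $\R^3_+$, inequality \eqref{dc} also holds with the weight $1$, since $\int\mathcal D(Z)=\int|\nabla Z|^2$.

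Given $\eb\in(0,1)$, cover $\Om$ by finitely many balls $O_j$ of the following two kinds. Either the doubled ball $2O_j$ lies in $\Omega$, or, in suitable Cartesian coordinates, $\Omega\cap2O_j=\{x_3>\psi_j(x')\}\cap2O_j$ with $\psi_j\in C_0^\infty(\R^2)$ and $|\nabla\psi_j|\le\eb$. Put $\Psi_j(x):=x$ in the first case and $\Psi_j(x):=(x',x_3-\psi_j(x'))$ in the second. These maps preserve volume. Choose $0\le\chi_j\in C_0^\infty(O_j)$ with $\sum\chi_j^2=1$ on $\Om$.

If $y\notin2O_j$, let $w_j:=1$. If $y\in2O_j$, let $w_j(x):=\omega(|x-y|)$ for an interior ball and $w_j:=\omega^+_{\Psi_j(y)}\circ\Psi_j$ for a boundary ball. Each $w_j$ satisfies \eqref{w} on $\Omega\cap O_j$. Hence $w:=\sum\chi_j^2w_j$ satisfies \eqref{w} on $\Omega$.

For fixed $j$, define $Z$ by $\chi_jV=(D\Psi_j)^TZ\circ\Psi_j$. Since $u|_{\partial\Omega}=0$, the field $V$ is normal to $\partial\Omega$. So, for a boundary ball, $Z_1=Z_2=0$ on $\{x_3=0\}$. Furthermore,
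$$
|(\nabla Z)\circ\Psi_j-\chi_j\nabla V|\le C\eb\chi_j|\nabla V|+C_\eb|V|
$$
with an absolute constant $C$. Applying the appropriate version of \eqref{dc} to $Z$, we get
$$
\int_\Omega\chi_j^2w_j\mathcal D(V)\,dx\ge\Big(1-\frac s2-C\eb\Big)\int_\Omega\chi_j^2w_j|\nabla V|^2dx-C_\eb\int_{\Omega\cap O_j}w_j|V|^2dx .
$$
We fix $\eb$ so that $C\eb\le\kappa$, sum over $j$ and use Lemma \ref{Lpt}. This gives \eqref{coer}. The choice $w_j\equiv1$ for all $j$ gives the case $w\equiv1$.
\end{proof}

\section{Classical solutions: local existence and energy estimates}\label{s3}

We introduce
$$
v:=\Dt u,\qquad z:=\gamma\Delta u-v,\qquad G=G(u):=\dv\sigma-f(u)+g .
$$
The equation can then be written in either of the forms
\begin{equation}\label{forms}
\Dt v-\gamma\Delta v=G,\qquad\qquad \Dt z=-G .
\end{equation}
Variables like $z$ are classical in viscoelasticity, see \cite{An,Pego,Ry}.

We use the following standard facts about the Dirichlet heat semigroup $\mathcal H(t):=e^{\gamma t\Delta}$, see \cite{LSU,Lu}. There are $c>0$ and $\vartheta=\vartheta(\alpha)\in(0,1)$ such that
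\begin{equation}\label{heat}
\begin{gathered}
|\mathcal H(t)h|_1\le Ce^{-ct}|h|_1\quad\text{if }h|_{\partial\Omega}=0,\\
|\mathcal H(t)h|_1+|\mathcal H(t)\partial_ih|_\alpha\le Ct^{-\vartheta}e^{-ct}\|h\|_{L^\infty}.
\end{gathered}
\end{equation}
We also use the parabolic Schauder estimate. It says that a bounded solution of the heat equation with zero boundary values and right-hand side in $C^{\alpha/2,\alpha}([t_0,t_1]\times\Om)$ belongs to $C^{1+\alpha/2,2+\alpha}([t_0+\eb,t_1]\times\Om)$, with the corresponding bound.

\begin{proposition}\label{Ploc}
For every $\xi_0\in\X$ there is a unique classical solution on an interval $[0,T]$, where $T>0$ depends only on an upper bound for $\|\xi_0\|_\X$.
\end{proposition}

\begin{proof}
Let $\mathcal B$ be the set of all $u\in C([0,T],C^2(\Om))$ with $u|_{\partial\Omega}=0$ and $|u(t)|_{2+\alpha}\le R$. By interpolation, $\mathcal B$ is complete in the metric of $C([0,T],H^1_0)$. For $u\in\mathcal B$ we have $|G(u)|_\alpha\le C_R$. Put
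\begin{equation}\label{duh}
v(t):=\mathcal H(t)u_1+\int_0^t\mathcal H(t-\tau)G(u(\tau))\,d\tau,\qquad \tilde u(t):=u_0+\int_0^tv\,d\tau .
\end{equation}
Then $\gamma\Delta\tilde u=\gamma\Delta u_0+v-u_1-\int_0^tG\,d\tau$. By \eqref{heat} and the elliptic Schauder estimate,
$$
|v(t)|_1+|\tilde u(t)|_{2+\alpha}\le C\|\xi_0\|_\X+C_RT^{1-\vartheta},\qquad t\le T\le1 .
$$
So $u\mapsto\tilde u$ maps $\mathcal B$ into itself if $R$ is large and $T$ is small. For two elements of $\mathcal B$ we have $\|G(u)-G(u')\|_{H^{-1}}\le C_R\|u-u'\|_{H^1}$. The energy estimate for the heat equation then shows that our map has Lipschitz constant at most $C_RT$. For small $T$ it has a unique fixed point. Every classical solution satisfies \eqref{duh} with $\tilde u=u$, so uniqueness follows as well.

The fixed point is Lipschitz in $t$ with values in $C^1$ and bounded in $C^{2,\alpha}$. By interpolation, it is H\"older in $t$ with exponent $\alpha/(1+\alpha)\ge\alpha/2$ with values in $C^2$. Hence $G\in C^{\alpha/2,\alpha}$, and the solution is classical by the parabolic Schauder estimate.
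\end{proof}

From now on, $u$ is the classical solution on its maximal interval $[0,T_*)$. Note that $v\in C([0,T_*),H^1_0)$ by \eqref{duh}. Let $I_t:=[t-1,t]\cap[0,\infty)$.

We call a quantity $X(t)\ge0$ {\it dissipative} if $X(t)\le Q(\|\xi_0\|_\X)e^{-t}+C$ on $[0,T_*)$, with $Q$ and $C$ independent of the solution. Equivalently, $X$ is bounded in terms of $\|\xi_0\|_\X$, and it is bounded by a universal constant after a time which depends only on $\|\xi_0\|_\X$. It follows that sums, products and monotone functions of dissipative quantities are dissipative. So are $\sup_{I_t}X$ and the convolution of $X$ with $t^{-\vartheta}e^{-ct}$. Likewise, if $m\ge0$ and $\int_{I_t}m$ is dissipative, then so is the convolution of $m$ with $e^{-ct}$.

The next proposition is a version of the estimates for strong solutions in \cite[Sections 2 and 4]{KZ}. In particular, the use of $\Delta^{-1}\Dt v$ as a multiplier comes from there. We give the proof because our assumptions are different.

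\begin{proposition}\label{Pen}
The quantities
\begin{equation}\label{en}
\|v(t)\|+\|V(t)\|+\|u(t)\|_{H^2}+\int_{I_t}\big(\|\nabla v\|^2+\|V\|_{H^1}^2\big)d\tau
\end{equation}
and $\|\nabla v(t)\|$ are dissipative. Moreover, \eqref{en} for $t\ge0$ and $\|\nabla v(t)\|$ for $t\ge1$ are bounded by $Q(\|u_0\|_{H^2}+\|u_1\|)$.
\end{proposition}

\begin{proof}
Let $F(u):=\int_0^uf$ and $\Pi:=\int_\Omega(W(\nabla u)+F(u)-gu)\,dx$, so that $\frac d{dt}\Pi=-(G,v)$. By \eqref{fg},
$$
-C(1+|u|)\le F(u)\le f(u)u+Ku^2/2 .
$$
Since $-(G,u)=\|V\|^2+(f(u)-g,u)$, this and \eqref{el2} give
$$
c\|V\|^2-C\le\Pi\le C_1-C_2(G,u).
$$
Also $|\Pi(0)|\le Q(\|u_0\|_{H^2})$, because $H^2\subset W^{1,6}\cap L^\infty$. For small $\eb>0$, the function
$$
E:=\tfrac12\|v\|^2+\Pi+\eb(v,u)+\tfrac{\eb\gamma}2\|\nabla u\|^2
$$
satisfies $E'+\gamma\|\nabla v\|^2-\eb\|v\|^2-\eb(G,u)=0$. Hence $E'+cE+\frac\gamma2\|\nabla v\|^2\le C$. The Gronwall inequality gives the required bounds for $\|v\|$, $\|V\|$, $|\Pi|$ and $\int_{I_t}\|\nabla v\|^2$.

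Next, by \eqref{forms}, the function $E_1:=\frac12\|z\|^2+\Pi$ satisfies $E_1'=-\gamma(G,\Delta u)$. We use \eqref{coer} with $w\equiv1$, the inequality $-(f(u)-f(0),\Delta u)\ge-K\|\nabla u\|^2$, and $\|\Delta u\|\le C\|\nabla V\|$. The result is
$$
E_1'+cE_1+c\|\nabla V\|^2\le C(1+\|V\|^2+\|v\|^2+|\Pi|).
$$
This proves the assertions about \eqref{en}. In particular, $u$, $f(u)$ and $f'(u)$ are controlled in $L^\infty$.

To estimate $\nabla v$, let
$$
\Theta:=-\Delta^{-1}G,\qquad \zeta:=-\Delta^{-1}\Dt v=\Theta-\gamma v,\qquad Y:=\|\nabla\Theta\|^2+\|\nabla\zeta\|^2 .
$$
Then $\gamma^2\|\nabla v\|^2\le2Y$. For $t>0$ we have $\Dt\zeta-\gamma\Delta\zeta=\Dt\Theta$ and
$$
(\nabla\Dt\Theta,\nabla\varphi)=-(A\nabla v,\nabla\varphi)-(f'(u)v,\varphi),\qquad\varphi\in H^1_0 .
$$
Since $A$ is symmetric and positive, it follows that
\begin{align*}
\tfrac12Y'+\gamma\|\Delta\zeta\|^2&=-(A\nabla v,\gamma\nabla v+2\nabla\zeta)-(f'(u)v,\Theta+\zeta)\\
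&\le\gamma^{-1}(A\nabla\zeta,\nabla\zeta)+C|f'(u)|_0Y .
\end{align*}
By the H\"older, interpolation and Sobolev inequalities,
$$
(A\nabla\zeta,\nabla\zeta)\le C\|a\|_{L^{9/2}}\|\nabla\zeta\|^2_{L^{18/7}}\le C\|a\|_{L^{9/2}}\|\nabla\zeta\|^{4/3}\|\Delta\zeta\|^{2/3}.
$$
By \eqref{el2}, $\|a\|_{L^{9/2}}^{3/2}\le C(1+\|V\|^2_{L^6})$. So the Young inequality gives
$$
Y'\le m_0Y,\qquad m_0:=C(1+\|V\|_{H^1}^2+|f'(u)|_0).
$$
On the other hand, $Y\le C(\|\sigma\|^2+\|f(u)-g\|^2+\|\nabla v\|^2)$ and
$$
\|\sigma\|^2\le\|a\|_{L^{3/2}}\|V\|_{L^6}^2\le C(1+\|V\|^{4/3})\|V\|_{H^1}^2 .
$$
Thus both $\int_{I_t}m_0$ and $\int_{I_t}Y$ are controlled by \eqref{en}. It remains to note that $Y(t)\le\exp(\int_{I_t}m_0)\int_{I_t}Y$ for $t\ge1$, and $Y(t)\le\exp(\int_{I_t}m_0)\,Y(0)$ for $t\le1$.
\end{proof}

\section{H\"older estimates, global existence and dissipativity}\label{s4}

We now use the singular weights to go beyond the $H^2$-estimate. Let $\mu:=(s-1)/2>0$.

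\begin{theorem}\label{Tmor}
The quantity $|\nabla u(t)|_\mu$ is dissipative. In addition, there is $\beta>0$ such that, for $t\ge1$, $y\in\Om$ and $\delta\in(0,1]$,
\begin{equation}\label{asm}
\int_{\Omega\cap B_\delta(y)}|\Delta u(t)|^2dx\le Q(\|u_0\|_{H^2}+\|u_1\|)\,(e^{-\beta t}+\delta^s).
\end{equation}
\end{theorem}

\begin{proof}
Let $w=w_{y,\delta}$ and $J(t):=\int_\Omega wz^2dx$. Since $\Dt z=-G$,
$$
\frac12J'+\gamma\int_\Omega w\,\Delta u\,\dv\sigma\,dx=\int_\Omega w\,v\,\dv\sigma\,dx+\int_\Omega wz\,(f(u)-g)\,dx .
$$
By \eqref{el1}, $|v\dv\sigma|\le C\sqrt a\,|v||\nabla V|$ and $z^2\le C(|\nabla V|^2+av^2)$. So Theorem \ref{Tcoer} gives
$$
J'+\beta J\le C\int_\Omega w\,\big(|V|^2+av^2+|f(u)-g|^2\big)dx,
$$
with $\beta>0$ and $C$ independent of $y$ and $\delta$. As $s\le4/3$, we have $w+w^{3/2}\le C|x-y|^{-2}$. We also have the Hardy inequality $\int_\Omega|x-y|^{-2}|V|^2dx\le C\|V\|_{H^1}^2$. Together with \eqref{el2}, it gives
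$$
\int_\Omega wav^2dx\le C\|v\|_{L^6}^2\Big(\int_\Omega\frac{1+|V|^2}{|x-y|^2}\,dx\Big)^{2/3}\le C\|\nabla v\|^2(1+\|V\|^2_{H^1}).
$$
Therefore
\begin{equation}\label{J}
J'+\beta J\le m:=C(1+\|\nabla v\|^2)(1+\|V\|_{H^1}^2)+C|f(u)-g|_0^2 .
\end{equation}
The function $m$ does not depend on $y$ or $\delta$, and $\int_{I_t}m$ is dissipative by Proposition \ref{Pen}. Furthermore, by \eqref{w} and the H\"older inequality,
\begin{equation}\label{J2}
\int_{\Omega\cap B_\delta(y)}|\Delta u|^2dx\le C\delta^sJ+C\delta^2\|v\|_{L^6}^2 .
\end{equation}
Integrating \eqref{J} from the time $1$ and using $J(1)\le C\delta^{-s}\|z(1)\|^2$, we get \eqref{asm}.

If instead we integrate from the time $0$ and use $J(0)\le C|z(0)|_0^2$, we find that $\sup_{y,\delta}J$ is dissipative. By \eqref{J2}, there is then a dissipative quantity $M(t)$ such that
\begin{equation}\label{mor}
\int_{\Omega\cap B_r(y)}|\Delta u|\,dx\le Mr^{2+\mu},\qquad y\in\Om,\quad r>0 .
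\end{equation}
This implies $|\nabla u|_\mu\le CM$ by the classical argument of Morrey, which we recall. The Green function of $\Omega$ satisfies $|D_x^j\mathcal G(x,y)|\le C|x-y|^{-1-j}$, see \cite{Kr}. Summing over dyadic shells, we get $|\nabla u|\le CM$. For $d=|x-x'|$ we treat the regions $|x-y|\le Cd$ and $|x-y|>Cd$ separately and obtain
$$
|\nabla u(x)-\nabla u(x')|\le CM\sum_{i\ge0}\big((2^{-i}d)^\mu+d\,(2^id)^{\mu-1}\big)\le CMd^\mu .\qedhere
$$
\end{proof}

The coefficients $A=W''(\nabla u)$ are now known to be H\"older continuous. The function $U:=\gamma^{-1}\Delta^{-1}z=u-\gamma^{-1}\Delta^{-1}v$ solves the linear pseudoparabolic problem
\begin{equation}\label{lin}
\gamma\Dt\Delta U+A:D^2U=h,\qquad U|_{\partial\Omega}=0,
\end{equation}
with
\begin{equation}\label{h}
h=f(u)-g-\gamma^{-1}A:D^2\Delta^{-1}v .
\end{equation}
We need a Schauder estimate for \eqref{lin} which is uniform in time. The equation is understood in the form integrated in $t$.

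\begin{lemma}\label{Lsch}
Let $k\ge0$ and $\nu\in(0,1)$. Let $A(t,x)$ be any measurable symmetric matrix function with $A\ge\lambda I$, $\lambda>0$, and $|A(t)|_{k+\nu}\le\Lambda$. If $U$ solves \eqref{lin} on $[\tau,T]$ and is bounded in $C^{k+2,\nu}(\Om)$, then
$$
|U(T)|_{k+2+\nu}\le Ce^{-\frac\lambda{2\gamma}(T-\tau)}|U(\tau)|_{k+2+\nu}+C\sup_{[\tau,T]}\big(|h|_{k+\nu}+\|U\|\big),
$$
where $C$ depends only on $k,\nu,\lambda,\Lambda,\gamma$ and $\Omega$.
\end{lemma}

\begin{proof}
Put $m:=k+2$. Multiplying $U$ and $h$ by $e^{\lambda(t-T)/(2\gamma)}$ replaces $A$ by $A-\frac\lambda2I$. Having done so, we extend $U$ and $A$ to $t<\tau$ by their values at $\tau$, and we set $h:=A:D^2U$ there. After renaming $\lambda$ and $\Lambda$, it suffices to prove that solutions on $(-\infty,T]$ which are bounded in $C^{m,\nu}$ satisfy
$$
\sup_t|U|_{m+\nu}\le C\sup_t\big(|h|_{k+\nu}+\|U\|\big).
$$
We use the scaling method of Simon \cite{Si}.

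{\it Step 1. Rescaling.} Suppose that the estimate fails. Then there are $A_n,h_n,U_n$ with $\sup_t|U_n|_{m+\nu}=1$ and $\sup_t(|h_n|_{k+\nu}+\|U_n\|)\to0$. By interpolation, $\sup_t|U_n|_m\to0$. By the equation and the elliptic Schauder estimate, the $U_n$ are uniformly Lipschitz in $t$ with values in $C^{m,\nu}$. After a shift of time, there are $x_n,y_n\in\Omega$ with
$$
|D^mU_n(0,x_n)-D^mU_n(0,y_n)|\ge\tfrac12r_n^\nu,\qquad r_n:=|x_n-y_n|>0,
$$
and necessarily $r_n\to0$. We move the origin to $x_n$ and direct the $x_3$-axis along the inner normal at the nearest boundary point. Along a subsequence, $r_n^{-1}\Omega$ converges to a set $\Sigma$, which is either $\R^3$ or $\{x_3>-d\}$ with $d\ge0$.

Extend $U_n(t)$ to $\R^3$ by a bounded linear extension operator. Let $T_n(t)$ be its Taylor polynomial of degree $m$ at the origin, and set
$$
\Phi_n(t,x):=r_n^{-m-\nu}(U_n-T_n)(t,r_nx),\qquad t\le0 .
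$$
A subsequence converges locally uniformly, together with its $x$-derivatives of order at most $m$, to a function $\Phi$. This function is Lipschitz in $t$ with values in $C^m_{loc}$, and $|\Phi|+|\Dt\Phi|\le C(1+|x|)^{m+1}$. The tensor $H:=D^m\Phi$ satisfies
\begin{equation}\label{H}
|H(t,x)|\le C|x|^\nu,\qquad H(0,\cdot)\not\equiv0\ \text{ on }\overline\Sigma .
\end{equation}

Now apply $D^k$ to \eqref{lin} and freeze $A_n$ at $x=0$. All the error terms have $C^\nu$-norm at most $C(|U_n|_m+|h_n|_{k+\nu})$, which tends to zero. We subtract the value of the equation at $x=0$, rescale and pass to the limit. This gives
\begin{equation}\label{lim}
D^k\big(\gamma\Dt\Delta\Phi+\bar A(t):D^2\Phi\big)=0\quad\text{in }(-\infty,0)\times\Sigma,
\end{equation}
where $\bar A\ge\lambda I$ is a weak-star limit of $A_n(\cdot,0)$.

In the half-space case, write $\partial\Omega$ locally as $x_3=\psi_n(x')$, where $\nabla\psi_n(0)=0$. Differentiate the identity $U_n(t,x',\psi_n(x'))=0$ $m$ times. This expresses $(D^m_{x'}U_n)(t,x',\psi_n(x'))$ as a sum of terms which are either uniformly Lipschitz in $x'$ or contain a factor $\nabla\psi_n=O(|x'|)$. So $D^m_{x'}\Phi_n$ oscillates by $O(r_n^{1-\nu})$ on bounded parts of the rescaled boundary. Hence $\Phi(t,\cdot)|_{\partial\Sigma}$ is a polynomial of degree at most $m$.

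{\it Step 2. A Liouville argument.} Let $e$ be a vector parallel to $\partial\Sigma$ (any vector if $\Sigma=\R^3$), and let $\delta_e\Phi:=\Phi(t,x+e)-\Phi(t,x)$. By Step 1, for $j\ge m+1$ the function $\varphi:=\delta_e^j\Phi$ vanishes on $\partial\Sigma$ and solves
$$
\dv(\gamma\nabla\Dt\varphi+\bar A(t)\nabla\varphi)=0 .
$$
Define
$$
N_R(\varphi):=\int_{-\infty}^0e^{\lambda t/\gamma}\int_{\Sigma\cap B_R}\big(|\varphi|^2+|\Dt\varphi|^2\big)dx\,dt .
$$
We test the equation with $e^{\lambda t/\gamma}\chi^2(\varphi+\eb\Dt\varphi)$, where $\chi(x)$ is a standard cut-off between $B_R$ and $B_{2R}$. We integrate the term $\gamma\nabla\Dt\varphi\cdot\nabla\varphi$ by parts in $t$ and drop the non-negative contribution at $t=0$. The terms not containing $\nabla\chi$ are then bounded below by the integral of
$$
e^{\lambda t/\gamma}\chi^2\Big(\frac\lambda2|\nabla\varphi|^2+\eb\gamma|\nabla\Dt\varphi|^2-C\eb|\nabla\varphi||\nabla\Dt\varphi|\Big).
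$$
For small $\eb$ this form is positive definite, and we obtain $N_R(\nabla\varphi)\le CR^{-2}N_{2R}(\varphi)$. Hence
$$
N_R(\delta_e\varphi)\le|e|^2N_{2R}(\nabla\varphi)\le C|e|^2R^{-2}N_{4R}(\varphi),\qquad R\ge|e| .
$$
The quantity $N_R(\delta_e^{m+1}\Phi)$ grows at most polynomially in $R$. Iterating the last inequality and letting $R\to\infty$, we see that $\delta_e^j\Phi=0$ in $\Sigma$ for large $j$. Thus $l\mapsto H(t,x+le)$ is a polynomial on $\mathbb Z$, and by \eqref{H} it is constant.

If $\Sigma=\R^3$, this gives $H=H(t,0)=0$. Otherwise $H=H(t,x_3)$ in $\Sigma$. For $i=1,2$, the components $\partial_iD^{m-1}\Phi$ then have the $x_3$-derivative $\partial_i(\partial_3D^{m-1}\Phi)=0$. So they are independent of $x$ and vanish by \eqref{H}. By \eqref{lim}, the remaining component $H_*:=\partial_3^m\Phi$ solves $\gamma\Dt H_*+\bar A_{33}H_*=0$. It is bounded as $t\to-\infty$, so it vanishes too. In both cases we have a contradiction with \eqref{H}.
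\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Theorem \ref{Tmor}, $|\sigma|_0$ is dissipative. So $|v|_\alpha$ is dissipative by \eqref{duh} and \eqref{heat}. Let $\nu:=\alpha\mu$. Then $|A|_\nu$, $\|U\|$ and the norm $|h|_\nu$ of the function \eqref{h} are dissipative as well. Also $A\ge ca_0I$ by \eqref{el1}.

We apply Lemma \ref{Lsch} with $k=0$ twice. First we take $\tau=0$, and then we take for $\tau$ a time after which the last three quantities are bounded by universal constants. This shows that $|U|_{2+\nu}$ is dissipative, and hence so is $|u|_{2+\nu}$.

Now $|A|_\alpha$ and $|h|_\alpha$ are dissipative, and the same argument with $\nu=\alpha$ gives the bound for $|u|_{2+\alpha}$. Finally, $|G|_0$ is dissipative, so \eqref{duh} and \eqref{heat} give the bound for $|v|_1$. Thus \eqref{dis} holds on $[0,T_*)$, and $T_*=\infty$ by Proposition \ref{Ploc}.
\end{proof}

\section{Higher regularity and smoothness of the global attractor}\label{s5}

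Problem \eqref{lin} has no smoothing property on finite time intervals. However, its solutions which are bounded on the whole time axis are as regular as the data allow.

\begin{lemma}\label{Lreg}
Let $U\in W^{1,\infty}(\R,H^2\cap H^1_0)$ solve \eqref{lin} with a symmetric $A\ge\lambda I$, $\lambda>0$. Assume that $A$, $h$ and $U$ are continuous on $\R\times\Om$ and bounded in $C^{k,\nu}(\Om)$. Then $U$ is bounded in $C^{k+2,\nu}(\Om)$, by a constant depending only on these bounds and on $k,\nu,\lambda,\gamma,\Omega$.
\end{lemma}

\begin{proof}
We use the acute angle inequality of Sobolevskii and Ladyzhenskaya: for large $M$ and all $t$,
\begin{equation}\label{acute}
(A:D^2\varphi-M\varphi,\Delta\varphi)\ge c\|\Delta\varphi\|^2,\qquad\varphi\in H^2\cap H^1_0 .
\end{equation}
Let us recall its proof. By uniform approximation of $A$ and by density, we may assume that $A$ is bounded in $C^1$ and that $\varphi$ is smooth. With subscripts on $\varphi$ denoting derivatives and with summation over repeated indices,
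$$
(A:D^2\varphi)\Delta\varphi=A_{ij}\varphi_{il}\varphi_{jl}+A_{ij}\big[\partial_j(\varphi_i\varphi_{ll})-\partial_l(\varphi_i\varphi_{jl})\big].
$$
The first term is at least $\lambda|D^2\varphi|^2$. Integrating the second one by parts gives $O(\|\nabla\varphi\|\|\varphi\|_{H^2})$ plus the boundary integral of $A_{ij}\varphi_i(n_j\partial_l-n_l\partial_j)\varphi_l$. The operator in parentheses is tangential, and $\varphi_i=n_i\partial_n\varphi$ on $\partial\Omega$. One more integration by parts, along $\partial\Omega$, bounds this integral by $C\|\partial_n\varphi\|^2_{L^2(\partial\Omega)}\le C\|\nabla\varphi\|\|\varphi\|_{H^2}$. Since $-(\varphi,\Delta\varphi)=\|\nabla\varphi\|^2$, inequality \eqref{acute} follows.

Now let $U^n$ solve
$$
\gamma\Dt\Delta U^n+A:D^2U^n=h+M(U^n-U),\qquad U^n|_{\partial\Omega}=0,\qquad U^n(-n)=0 .
$$
We apply $\Delta^{-1}$ and use Picard iteration. This shows that $U^n$ exists for $t\ge-n$ and is locally bounded in $C^{k+2,\nu}$. Multiplying the equation for $U^n-U$ by $\Delta(U^n-U)$ and using \eqref{acute}, we get
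$$
\|\Delta(U^n-U)(t)\|\le e^{-c(t+n)}\|\Delta U(-n)\| .
$$
Lemma \ref{Lsch} therefore gives
$$
\sup_{[-n,T]}|U^n|_{k+2+\nu}\le C+C\sup_{[-n,T]}|U^n|_{k+\nu},
$$
with $C$ independent of $n$ and $T$. The last term is absorbed by interpolation between $C^{k+2,\nu}$ and $L^2$. Letting $n\to\infty$, we see that $U$ is bounded in $C^{k+2,\nu}$. The stated dependence of the bound follows from Lemma \ref{Lsch} with $\tau\to-\infty$.
\end{proof}

In the next proposition we allow $g$ to depend on time.

\begin{proposition}\label{Pboot}
Let $\phi,f\in C^\infty$, and let all derivatives of $g$ be bounded on $\R\times\Om$. Let $u$ solve the equation on $\R\times\Omega$ in the sense of distributions, with $u,\Dt u$ continuous and $\xi_u$ bounded in $\X$. Then all the norms $|\Dt^ju(t)|_k$ are bounded in terms of the bounds for $\xi_u$ and $g$. Their upper limits as $t\to+\infty$ are bounded in terms of the corresponding upper limits for $\xi_u$ and $g$.
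\end{proposition}

\begin{proof}
Being a bounded solution of the heat equation on $\R$, the velocity is given by
\begin{equation}\label{conv}
v(t)=\int_0^\infty\mathcal H(\tau)G(t-\tau)\,d\tau .
\end{equation}
Suppose that $u,\dots,\Dt^ju$ are continuous and bounded in $C^{2,\alpha}$, which is true for $j=0$. Then $\Dt^jG$ is continuous and bounded in $C^\alpha$. Differentiating \eqref{conv}, we find that $\Dt^jv$ is bounded in $C^1$. Interpolation, as in Proposition \ref{Ploc}, now bounds $\Dt^jG$ in $C^{\alpha/2,\alpha}$. The parabolic Schauder estimate then bounds $\Dt^{j+1}u=\Dt^jv$ in $C^{2,\alpha}$. So all time derivatives of $u$ are bounded in $C^{2,\alpha}$.

Suppose next that all time derivatives of $u$ are bounded in $C^{k+1,\alpha}$ for some $k\ge1$. Then $A$, $U$ and the function \eqref{h} are bounded in $C^{k,\alpha}$. By Lemma \ref{Lreg}, $U$ is bounded in $C^{k+2,\alpha}$, and hence so is $u$. The identity
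$$
\gamma\Delta\Dt^{j+1}u=\Dt^{j+2}u-\Dt^jG
$$
and induction on $j$ give the same bound for all time derivatives. Induction on $k$ proves the first assertion.

For the second assertion we repeat these steps with upper limits in place of suprema. This is possible because the kernel in \eqref{conv} decays exponentially, the elliptic and parabolic Schauder estimates are local in time, and Lemma \ref{Lsch} may be applied with an arbitrarily large $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Borel's lemma and compatibility, there is a smooth function $\hat u$ on $\R\times\Om$, compactly supported in $t$ and vanishing on $\partial\Omega$, whose time derivatives at $t=0$ are the formal ones. The function
$$
\hat g:=\Dt^2\hat u-\gamma\Dt\Delta\hat u-\dv\sigma(\nabla\hat u)+f(\hat u)
$$
agrees with $g$ to infinite order at $t=0$. Extend $u$ by $\hat u$ and $g$ by $\hat g$ to $t<0$. The result now follows from Theorem \ref{T1} and Proposition \ref{Pboot}.
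\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We use the following facts, proved under assumption \eqref{KZ} in \cite[Theorems 2.1, 2.2, 3.1 and Corollary 5.4]{KZ}.
\begin{enumerate}
\item For every $\xi_0\in\mathcal E$ there is a unique energy solution $\xi_u(t)=S(t)\xi_0$. On bounded subsets of $\mathcal E$, the map $S(t)$ is Lipschitz in the norm of $H^1_0\times H^{-1}$.
\item The attractor satisfies $S(t)\mathcal A=\mathcal A$, is the union of the complete bounded trajectories, and is bounded in $H^2\times H^1_0$.
\end{enumerate}
Given $\xi_0\in\mathcal A$, choose $\xi_0^n\in\X$ converging to $\xi_0$ in $H^2\times L^2$. The corresponding classical solutions are energy solutions, and they satisfy \eqref{asm} uniformly in $n$. By (1) and weak lower semicontinuity, \eqref{asm} holds for $S(t)\xi_0$, with a constant independent of $\xi_0\in\mathcal A$.

By (2), every point of $\mathcal A$ has the form $S(t)\xi_0$ with $\xi_0\in\mathcal A$ and $t$ arbitrarily large. So the term $e^{-\beta t}$ in \eqref{asm} disappears, and \eqref{mor} holds on $\mathcal A$ with a uniform constant.

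Thus every complete trajectory $u$ on $\mathcal A$ is bounded in $C^{1,\mu}\cap H^2$. Consequently $\sigma$ is bounded, $G\in L^\infty(\R,L^2)$, and $U\in W^{1,\infty}(\R,H^2\cap H^1_0)$ by \eqref{forms}. Formula \eqref{conv} is valid, so $v$ is bounded in $C^\alpha$ by \eqref{heat}. The functions $u$ and $v$ are continuous in $t$ with values in $L^2$. By interpolation, $A$, $h$ and $U$ are therefore continuous on $\R\times\Om$.

We apply Lemma \ref{Lreg} with $k=0$, first for $\nu=\alpha\mu$ and then for $\nu=\alpha$. It shows that $u$ is bounded in $C^{2,\alpha}$. The step $j=0$ in the proof of Proposition \ref{Pboot} requires no extra smoothness of the data. It bounds $v$ in $C^{2,\alpha}$ and shows that $u$ is classical. For smooth data, Proposition \ref{Pboot} gives the remaining assertion.
\end{proof}

\section{Related problems and final remarks}\label{s6}

\subsection{The vector case}
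Let $u$ take values in $\R^N$. Let $\phi$ depend only on the Euclidean norm of $\eta\in\R^{N\times3}$, and let $f=\nabla F$. The conditions on $f$ in \eqref{fg} are now read as $f'(u)\ge-KI$ and $f(u)\cdot u\ge-K$.

\begin{theorem}
Theorem \ref{T1} holds in the vector case for every $N$.
\end{theorem}

\begin{proof}
Identity \eqref{id} holds for any scalar function $b$. So it holds for each component $u^i$, with $V^i=b\nabla u^i$, $\sigma^i=b^2\nabla u^i$ and the common factor $b=\sqrt{a(|\nabla u|)}$. Summation over $i$ gives Lemma \ref{Lpt}, with $\mathcal D(V)=\sum_i\mathcal D(V^i)$. The linear part of the proof of Theorem \ref{Tcoer} applies to each $V^i$ separately.

Sections \ref{s3} and \ref{s4} use only that $A$ is a symmetric form on $\R^{N\times3}$ which satisfies \eqref{el1}. At the end of the proof of Lemma \ref{Lsch}, $\bar A_{33}$ becomes a uniformly positive $N\times N$ matrix, and the conclusion is the same.
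\end{proof}

\subsection{Anisotropic and non-convex energies}
For global regularity, our structural assumptions are needed only approximately and only at large strains.

\begin{theorem}\label{Tpert}
Assume \eqref{growth}--\eqref{fg}, in the scalar or the vector case. There is $\eb_0=\eb_0(p_-,p_+)>0$ with the following property. Let $\psi\in C^{2,\alpha}_{loc}$ satisfy
$$
|\psi''(\eta)|\le\eb_0\,a(|\eta|)+L
$$
for some $L\ge0$. Then problem \eqref{main} with $\phi+\psi$ in place of $\phi$ has a unique global classical solution for every $\xi_0\in\X$. If $L=0$, then \eqref{dis} holds too.
\end{theorem}

\begin{proof}
We may assume that $\psi(0)=0$ and $\psi'(0)=0$. We keep the definitions of $a$ and $V$, and we include $\psi$ in $W$, $\sigma$ and $A$. Since $(a\rho)'\ge p_-a$,
$$
|\psi'(\nabla u)|\le(C\eb_0a+L)|\nabla u|,\qquad|\psi(\nabla u)|\le C\eb_0|V|^2+\tfrac L2|\nabla u|^2 .
$$
By \eqref{el1},
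$$
|\Delta u\,\dv\psi'(\nabla u)|\le C\eb_0|\nabla V|^2+C'L|\nabla V||\Delta u| .
$$
Here $C$ depends only on $p_\pm$, and $s$ can be chosen so that $\kappa$ is bounded below in terms of $p_\pm$. So, if $L=0$ and $\eb_0$ is small, \eqref{el1} and \eqref{coer} remain true with other constants, and $W$ and $\sigma\cdot\nabla u$ remain comparable with $|V|^2$. The proof of Theorem \ref{T1} applies unchanged.

Let $L>0$. Proposition \ref{Ploc} uses no structure, so we only need bounds on finite time intervals. The energy identity, together with $\Pi+L\|\nabla u\|^2\ge c\|V\|^2-C$ and $\frac d{dt}\|\nabla u\|^2=2(\nabla u,\nabla v)$, bounds $\|v\|$, $\|V\|$, $|\Pi|$ and $\int\|\nabla v\|^2dt$. The right-hand side of \eqref{coer} acquires the term
$$
-C\int_\Omega w|\Delta u|^2dx\ge-C\int_\Omega w\,(z^2+v^2)\,dx .
$$
This adds $C\|z\|^2$ to the inequality for $E_1$ and $CJ$ to \eqref{J}. In the inequality for $Y$ we use $0\le A+LI\le CaI$, which adds $CY$. The Gronwall inequality thus bounds $|\nabla u|_\mu$, and then $|v|_\alpha$, on finite intervals. In place of Lemma \ref{Lsch} we use
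$$
|U(t)|_{2+\nu}\le C|U(0)|_{2+\nu}+C\int_0^t\big(|A|_\nu|U|_{2+\nu}+|h|_\nu\big)d\tau,
$$
which follows directly from \eqref{lin}. Taking first $\nu=\alpha\mu$ and then $\nu=\alpha$, we bound $\|\xi_u(t)\|_\X$ on finite intervals as before.
\end{proof}

Theorem \ref{Tpert} covers every polynomial energy whose top-order part is a positive multiple of $|\eta|^4$ or $|\eta|^6$. In particular, it covers the double well $W(\eta)=(|\eta|^2-1)^2$ used in models of phase transitions. For such energies it is a three-dimensional counterpart of the planar regularity theorem of \cite{KLST}.

\subsection{What remains open}
The two structural assumptions play different roles. The growth condition \eqref{growth} serves to control the inertial term, and we make no claim for energy-supercritical exponents $p>5$. Isotropy and \eqref{index} are what allow us to take $s>1$ in Theorem \ref{Tcoer}. We do not know whether the gradient can become singular for a strongly anisotropic $\phi$ satisfying \eqref{KZ}, or for an isotropic one which violates \eqref{index} at arbitrarily large strains.

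\end{document}
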